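\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\Inf}{\operatorname{Inf}}

\title{A Short Proof of the Decidability of Monadic Theories\\
of Linear Recurrence Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berth\'e, Karimov, Nieuwveld, Ouaknine, Vahanwala, and Worrell proved that
the monadic second-order (MSO) theory of $\langle\N;<,P_1,\ldots,P_d\rangle$
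is decidable, uniformly in the predicates, when each $P_i$ is the infinite
value set of an integer linear recurrence sequence with a single,
non-repeated dominant root $\rho_i>1$, and the numbers $1/\log\rho_i$ are
linearly independent over $\Q$. We give a short proof of this theorem in
full generality, based on three observations:
\begin{itemize}
\item cutting the characteristic word into blocks of one fixed length
removes the need for monoids and transducers;
\item the possible orderings of the terms are described by linear
inequalities with algebraic coefficients, so the algorithm never compares
logarithms;
\item acceptance is then decided by a reachability test in finite graphs,
justified by a brief minimality argument in place of Sem\"enov's theorem.
\end{itemize}
The same argument gives the conditional and non-uniform variants of the
theorem, without recourse to the theory of the real exponential field.
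\end{abstract}

\section{Introduction}

The monadic second-order (MSO) theory of $\langle\N;<\rangle$ has been known
to be decidable since the work of B\"uchi~\cite{Buchi} in 1962. Four years
later, Elgot and Rabin~\cite{ER} showed that decidability survives the
addition of a predicate such as $2^{\N}=\{2^n : n\in\N\}$. Their contraction
method, later developed by Carton and Thomas~\cite{CT}, shortens the long
gaps between the elements of the predicate in a way that a given automaton
cannot detect. Sem\"enov~\cite{Semenov} treated a rather different class,
the effectively almost-periodic predicates.

With two predicates, such as $2^{\N}$ and $3^{\N}$, one must also understand
how their elements interleave. This was achieved in 2024 by Berth\'e,
Karimov, Nieuwveld, Ouaknine, Vahanwala, and Worrell~\cite{BKNOVW}, whose
main theorem is the following.

\begin{theorem*}[See Theorem~\ref{thm:main}]
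Let $P_1,\ldots,P_d$ be the value sets of integer linear recurrence
sequences whose dominant parts are $c_i\rho_i^n$, with $c_i>0$ and
$\rho_i>1$. Assume that $1/\log\rho_1,\ldots,1/\log\rho_d$ are linearly
independent over $\Q$. Given the sequences and an MSO sentence $\varphi$,
one can decide whether $\langle\N;<,P_1,\ldots,P_d\rangle\models\varphi$.
\end{theorem*}

As shown in~\cite{BKNOVW}, this covers $2^{\N}$ together with the Fibonacci
numbers, as well as the triple $2^{\N},3^{\N},6^{\N}$.

The purpose of this paper is to give a simpler proof. We keep the plan
of~\cite{BKNOVW}, which is to pass from the characteristic word of the
predicates to the word recording the order of their elements, and to
generate the latter on a torus. The three steps that carry out this plan are
replaced as follows.

Firstly, the passage to the order word is made in~\cite{BKNOVW} through a
monoid of automaton runs, two closure theorems for transducers, and a
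transducer that tracks the lengths of gaps. We instead cut the
characteristic word at the multiples of one number $M$. The zero block is
then idempotent, and each late non-zero block depends on just one term
modulo $M$. No gap has to be measured (Lemma~\ref{lem:blocks}).

Secondly, the factors of the order word are found in~\cite{BKNOVW} by
sampling at the terms of one sequence, solving inequalities in fractional
parts of logarithms, and determining signs by a further theorem of Baker. We
let time run continuously and do not take logarithms in the algorithm.
Whether a word is a factor then becomes a linear feasibility problem with
algebraic coefficients (Lemma~\ref{lem:factors}).

Thirdly, the proof in~\cite{BKNOVW} ends by invoking Sem\"enov's theorem. We
prove what is needed directly, in half a page (Theorem~\ref{thm:graph}). Our
test is correct even if it is given too large a set of factors. As a result,
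the two companion theorems of~\cite{BKNOVW}, which weaken the independence
hypothesis, need little extra work.

Besides routine computation with algebraic numbers, the proof assumes four
classical results, all of which are also used in~\cite{BKNOVW}: the
translation of MSO into automata, Baker's lower bound, Kronecker's theorem,
and the computability of multiplicative relations.

Several ideas below have earlier sources. Lemma~\ref{lem:gaps} is a standard
application of Baker's bound, as in~\cite{Mignotte,BKNOVW}, and
Lemma~\ref{lem:blocks} is a form of Elgot--Rabin contraction. Recognising
factors by the non-emptiness of open sets is familiar from toric
words~\cite{Toric}. The decidability statement behind
Theorem~\ref{thm:graph} is Sem\"enov's; see~\cite{MSU,Pritykin,BGKPV} for
other proofs and refinements, and~\cite{BKV} for the observation that
acceptance depends on finitely much data about the word. Our graphs are
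products of an automaton with Rauzy graphs~\cite{Rauzy}. The closest
precedent we know for the test is the model checking of minimal symbolic
systems by Delvenne, K\r{u}rka, and Blondel~\cite{DKB}. The state-by-state
extension in its proof resembles the treatment of disjunctive words
in~\cite[Sec.~3.3]{BKNOVW}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelims} fixes notation and states the classical results.
Section~\ref{sec:tool} presents the reachability test.
Section~\ref{sec:lrs} proves the main theorem and then its two companions,
and Section~\ref{sec:discussion} comments on the scope of the proof.

\section{Preliminaries}\label{sec:prelims}

\subsection{Words and automata}

For an infinite word $x=x(0)x(1)\cdots$ we put
$x[n,m)=x(n)\cdots x(m-1)$. This word is a \emph{factor} of $x$ that
\emph{occurs at} $n$. We call $x$ \emph{uniformly recurrent} if each of its
factors is contained in all of its sufficiently long factors. The number of
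letters $i$ in a finite word $u$ is written $|u|_i$.

All our automata are deterministic Muller automata
$\A=(Q,q_0,\delta,\F)$. We write $p\cdot u$ for the state reached from $p$
by reading $u$, and
\[
\Vis(p,u)=\{p\cdot v : v\text{ is a prefix of }u\}
\]
for the set of states visited, including the first and the last. The run on
$x$ is the sequence $q_n=q_0\cdot x[0,n)$, and $\Inf(\A,x)$ is the set of
states that it visits infinitely often. The automaton accepts $x$ if
$\Inf(\A,x)\in\F$.

\subsection{Monadic second-order logic}

The \emph{characteristic word} of $P_1,\ldots,P_d\subseteq\N$ is the word
$\alpha$ over $\{0,1\}^d$ in which the $i$th coordinate of $\alpha(n)$ is
$1$ exactly when $n\in P_i$. We write $\mathbf{0}$ for the zero letter.

\begin{theorem}[B\"uchi~\cite{Buchi}, McNaughton~\cite{McN}]\label{thm:buchi}
From an MSO sentence $\varphi$ one can compute an automaton that accepts the
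characteristic word of $P_1,\ldots,P_d$ if and only if
$\langle\N;<,P_1,\ldots,P_d\rangle\models\varphi$.
\end{theorem}

\subsection{Algebraic numbers and Baker's theorem}

Real algebraic numbers can be added, multiplied, divided and compared
effectively. Fourier--Motzkin elimination decides whether a finite system of
linear equations and inequalities has a real solution, using only field
operations and sign tests on the coefficients. It therefore applies to
systems with real algebraic coefficients.

\begin{theorem}[Masser~\cite{Masser}]\label{thm:masser}
Given non-zero algebraic numbers $a_1,\ldots,a_r$, one can compute a basis
of the lattice $\{(b_1,\ldots,b_r)\in\Z^r : a_1^{b_1}\cdots a_r^{b_r}=1\}$.
\end{theorem}

\begin{theorem}[Baker; see~\cite{BW}]\label{thm:baker}
Given positive real algebraic numbers $a_1,\ldots,a_r$, one can compute $D$
with the following property. For all $N\ge2$ and integers
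$b_1,\ldots,b_r\in[-N,N]$, the number $b_1\log a_1+\cdots+b_r\log a_r$ is
either zero or at least $N^{-D}$ in absolute value.
\end{theorem}

\subsection{Kronecker's theorem and flows on a torus}

Let $\T^d=\R^d/\Z^d$. For $\lambda\in\R^d$ put
\[
\Gamma=\{\mathbf{k}\in\Z^d : \mathbf{k}\cdot\lambda=0\},
\qquad
H=\{\xi\in\T^d : \mathbf{k}\cdot\xi\in\Z\text{ for all }\mathbf{k}\in\Gamma\}.
\]
If the coordinates of $\lambda$ are linearly independent over $\Q$, then
$H=\T^d$.

\begin{theorem}[Kronecker; see~\cite{GM}]
The closure of $\{\tau\lambda : \tau\in\R\}$ in $\T^d$ is $H$.
\end{theorem}

\begin{corollary}\label{cor:kronecker}
Let $\theta\in\T^d$, and let $U\subseteq\T^d$ be an open set that meets
$\theta+H$. There is $R$ such that every closed interval of length $R$
contains some $\tau$ with $\theta+\tau\lambda\in U$.
\end{corollary}

\begin{proof}
Every orbit in the compact set $\theta+H$ is dense in it, so finitely many
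translates $U-\tau_j\lambda$ cover $\theta+H$. Take $R>2\max_j|\tau_j|$. If
$\sigma$ is the midpoint of the interval, then $\theta+\sigma\lambda$ lies
in some $U-\tau_j\lambda$, and $\tau=\sigma+\tau_j$ will do.
\end{proof}

\section{A tool for deciding acceptance}\label{sec:tool}

Fix an automaton $\A$, a word $x\in\Sigma^\omega$ with run $q_0q_1\cdots$,
and a set $L\subseteq\Sigma^*$ containing every factor of $x$. For $k\ge1$,
let $G_k$ be the finite graph whose vertices are the pairs $(p,z)$ with
$p\in Q$, $z\in L$ and $|z|=k$. It has an edge
\[
(p,az)\longrightarrow(p\cdot a,zb)\qquad(a,b\in\Sigma)
\]
whenever both pairs are vertices. Call $k$ \emph{conclusive} if the set
$\Vis(p,z)$ is the same for all vertices $(p,z)$ reachable from the
\emph{initial vertex} $(q_k,x[k,2k))$, that vertex included. When $x$ is
computable and $L$ is decidable, we can test whether $k$ is conclusive.

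\begin{theorem}\label{thm:graph}\leavevmode
\begin{enumerate}
\item[(a)] If $k$ is conclusive, then the common value of $\Vis(p,z)$ is
$\Inf(\A,x)$.
\item[(b)] If $x$ is uniformly recurrent and $L$ is exactly its set of
factors, then every sufficiently large $k$ is conclusive.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The vertices $(q_n,x[n,n+k))$ with $n\ge k$ form a path from the initial
vertex. Hence $\{q_n,\ldots,q_{n+k}\}$ equals the common value for every
$n\ge k$.

(b) Write $F=\Inf(\A,x)$. For a factor $z$, let $I(z)$ be the set of states
$p$ for which there are infinitely many $n$ such that $q_n=p$ and $z$ occurs
at $n$. Clearly $I(zv)\subseteq I(z)$. Choose a factor $w$ for which
$I=I(w)$ is minimal under inclusion. Then
\begin{equation}\label{eq:min}
I(wv)=I\quad\text{for every factor }wv\text{ of }x.
\end{equation}
So we may replace $w$ by any longer factor that begins with $w$. We use this
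freedom to ensure that
\begin{equation}\label{eq:all}
\Vis(p,w)\supseteq F\quad\text{for every }p\in I.
\end{equation}
Namely, for each $p\in I$ in turn, take an occurrence of $w$ that the run
enters in state $p$, and prolong $w$ along $x$ until all of $F$ has been
visited.

Let $k$ be so large that every factor of length $k-1$ contains $w$, and that
for all $n\ge k$ we have $q_n\in F$, with $q_n\in I$ if $w$ occurs at $n$.
Call a pair $(p,z)$ \emph{good} if $\Vis(p,z)\subseteq F$ and $p\cdot u\in I$
whenever $uw$ is a prefix of $z$. Every pair $(q_n,x[n,m))$ with
$m\ge n\ge k$ is good. In particular the initial vertex is good, and
by~\eqref{eq:min} so is $(p,wv)$ for every $p\in I$ and every factor $wv$.

The word of any vertex contains $w$, so by~\eqref{eq:all} a good vertex
$(p,z)$ has $\Vis(p,z)=F$. It remains to show that edges preserve goodness.
Let $(p,az)\to(p\cdot a,zb)$ be an edge with $(p,az)$ good. As $|z|=k-1$, we
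can write $z=uwv$. Then $p\cdot au\in I$ and $wvb$ is a factor, so
$(p\cdot au,wvb)$ is good. Now read $zb=uwvb$ from $p\cdot a$. The states
visited along $u$, and the occurrences of $w$ that begin in $u$, satisfy the
requirements because $(p,az)$ is good. All the others do so because
$(p\cdot au,wvb)$ is good. Hence $(p\cdot a,zb)$ is good.
\end{proof}

Note that $w$ and $I$ appear only in the proof. The algorithm just tries
$k=1,2,\ldots$ in turn.

\section{Linear recurrence sequences with one simple dominant root}
\label{sec:lrs}

\subsection{Overview}

For $1\le i\le d$, let $\langle u^{(i)}_n\rangle_{n=0}^\infty$ be an integer
linear recurrence sequence. It is given by a recurrence of order $\ell_i$
with integer coefficients, together with $\ell_i$ initial values. Its
\emph{value set} is $P_i=\{u^{(i)}_n : n\in\N\}\cap\N$, and $\alpha$ denotes
the characteristic word of $P_1,\ldots,P_d$.

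\begin{problem}\label{prob}
Given the sequences and an MSO sentence $\varphi$, determine whether
$\varphi$ holds in $\langle\N;<,P_1,\ldots,P_d\rangle$.
\end{problem}

We use the three conditions of~\cite[Sec.~4.1]{BKNOVW}.
\begin{enumerate}
\item[(A)] The $i$th sequence has a non-repeated characteristic root
$\rho_i>1$ that exceeds all its other roots in modulus, and the coefficient
$c_i$ of $\rho_i^n$ in its closed form is positive.
\item[(B)] For $i\ne j$, the equation $c_i\rho_i^n=c_j\rho_j^m$ has finitely
many solutions $(n,m)\in\N^2$.
\item[(C)] The reciprocals $1/\log\rho_i$, for $1\le i\le d$, satisfy no
non-trivial linear relation over $\Q$.
\end{enumerate}
Condition (C) implies (B), since two solutions would give
$\rho_i^a=\rho_j^b$ with integers $a,b>0$, and hence
$b/\log\rho_i=a/\log\rho_j$. The following is the main theorem
of~\cite{BKNOVW}.

\begin{theorem}\label{thm:main}
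There is an algorithm that solves Problem~\ref{prob} for all sequences
satisfying (A) and~(C).
\end{theorem}

From now on we assume (A) and (B). We call the numbers $c_i\rho_i^n$ with
$n\in\N$ the \emph{dominant terms}. From the closed forms we can compute the
algebraic numbers $c_i,\rho_i$, a rational $\kappa\in(0,1)$ such that each
$\rho_i^\kappa$ still exceeds the other roots in modulus, and a constant
$D_0$ such that
\begin{equation}\label{eq:error}
|u^{(i)}_n-c_i\rho_i^n|\le D_0\,(c_i\rho_i^n)^\kappa
\quad\text{for all }i\text{ and }n.
\end{equation}

\subsection{Passing to the order word}

We first show that large terms are far apart, and are ordered like their
dominant terms.

\begin{lemma}\label{lem:gaps}
Given $K\in\N$, we can compute an integer $T>\max_i c_i$ such that, for all
$(i,n)\ne(j,m)$,
\[
c_i\rho_i^n\le c_j\rho_j^m\ \text{ and }\ c_j\rho_j^m>T
\quad\Longrightarrow\quad
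u^{(j)}_m>\max\{0,\;u^{(i)}_n+K\}.
\]
\end{lemma}

\begin{proof}
Write $v=c_i\rho_i^n$ and $v'=c_j\rho_j^m$. If $v=v'$, then $i\ne j$ and
$(n,-m,1)$ is a multiplicative relation among $\rho_i,\rho_j,c_i/c_j$. There
is at most one relation with last coordinate $1$: two of them would give
$\rho_i^a=\rho_j^b$ with $a,b>0$, and then infinitely many solutions in
$\N^2$, contrary to~(B). By Theorem~\ref{thm:masser} and linear algebra over
$\Z$, we can find this relation if it exists. Taking $T$ beyond these
finitely many coincidences, we may assume that $v<v'$ and $v'\ge3$.

Both $n$ and $m$ are at most a computable multiple of $\log v'$.
Theorem~\ref{thm:baker} therefore gives a computable $D>0$ with
\[
\Lambda:=\log(v'/v)=\log(c_j/c_i)+m\log\rho_j-n\log\rho_i\ge(\log v')^{-D}.
\]
As $1-e^{-s}\ge s/2$ on $[0,1]$, we get
$v'-v=v'(1-e^{-\Lambda})\ge\frac12v'(\log v')^{-D}$. By~\eqref{eq:error},
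\[
u^{(j)}_m-u^{(i)}_n\ge\tfrac12v'(\log v')^{-D}-2D_0(v')^\kappa,
\qquad
u^{(j)}_m\ge v'-D_0(v')^\kappa.
\]
Both right-hand sides exceed $K$ once $v'$ is above a computable bound.
\end{proof}

For such $T$, the lemma shows in particular that the dominant terms above
$T$ are pairwise distinct. List them in increasing order, and replace each
$c_i\rho_i^n$ by the letter $i$. The result is a computable word
$x\in\{1,\ldots,d\}^\omega$, which we call the \emph{order word above $T$}.

\begin{lemma}\label{lem:blocks}
Given an automaton $\A$, we can compute $T$ as above and an automaton $\B$
such that $\A$ accepts $\alpha$ if and only if $\B$ accepts the order word
$x$ above $T$.
\end{lemma}

\begin{proof}
Let $M=|Q|!$ and $Z=\mathbf{0}^M$. Reading zeros from any state, $\A$ enters
and completes a cycle within $|Q|$ steps, and the length of that cycle
divides $M$. Hence
\begin{equation}\label{eq:idem}
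p\cdot Z^r=p\cdot Z\quad\text{and}\quad\Vis(p,Z^r)=\Vis(p,Z)
\qquad\text{for all }p\in Q,\ r\ge1.
\end{equation}
Take $T$ from Lemma~\ref{lem:gaps} with $K=2M$. Let $a_0,a_1,\ldots$ be the
integers $u^{(i)}_n$ that correspond to the successive dominant terms above
$T$. Then $a_0>0$, $a_{s+1}>a_s+2M$ for all $s$, and the finitely many
remaining terms of the sequences are less than $a_0-2M$. Cutting $\alpha$ at
the multiples of $M$ thus gives
\[
\alpha=V\,W_0Z^{r_0}\,W_1Z^{r_1}\cdots,\qquad r_s\ge1,
\]
where $V$ is a computable finite word and $W_s$ is the block containing
position $a_s$. The only non-zero letter of $W_s$ is the $x(s)$th unit
vector, at offset $a_s\bmod M$. By~\eqref{eq:idem}, $\A$ accepts $\alpha$ if
and only if it accepts $V\,W_0Z\,W_1Z\cdots$.

The automaton $\B$ simulates $\A$ on this last word. It stores a state
$p\in Q$, a set $S\subseteq Q$, and for each $i$ the residues modulo $M$ of
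the next $\ell_i$ terms of the $i$th sequence. Initially $p=q_0\cdot V$,
$S=\emptyset$, and each list of residues starts at the first index whose
dominant term exceeds $T$. On reading $i$, it forms the block $W$ from $i$
and the first residue in the $i$th list, advances that list using the
recurrence, and replaces $(p,S)$ by $(p\cdot WZ,\Vis(p,WZ))$. It accepts if
the union of the sets $S$ seen infinitely often belongs to $\F$.
\end{proof}

\subsection{Deciding acceptance of the order word}

Starting from a vector $y\in\R_{>0}^d$, repeatedly write down the index $i$
of its least coordinate and multiply that coordinate by $\rho_i$. We say
that $y$ \emph{generates} a finite word $z$ if the first $|z|$ steps produce
$z$ without a tie for the least coordinate. Explicitly, this means that
\begin{equation}\label{eq:lp}
\rho_i^{|u|_i}\,y_i<\rho_j^{|u|_j}\,y_j
\qquad\text{for every prefix }ui\text{ of }z\text{ and every }j\ne i.
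\end{equation}
Let $U_z$ be the set of $y\in(1,\rho_1)\times\cdots\times(1,\rho_d)$ that
generate $z$, and call $z$ \emph{admissible} if $U_z\ne\emptyset$. The set
$U_z$ is defined by finitely many strict linear inequalities with real
algebraic coefficients. It is therefore open, and admissibility is
decidable. For instance, with $\rho_1=2$ and $\rho_2=3$, the word $121$ is
generated by $(1.2,\,1.5)$, whereas $22$ is inadmissible because it requires
$3y_2<y_1$.

\begin{lemma}\label{lem:factors}
Every factor of the order word $x$ above $T$ is admissible. If (C) holds,
then every admissible word is contained in all sufficiently long factors
of $x$.
\end{lemma}

\begin{proof}
For real $t>T$, let $y_i(t)$ be the least dominant term $c_i\rho_i^n>t$ of
the $i$th sequence, divided by $t$. Since $T>c_i$, we have
$y_i(t)\in(1,\rho_i]$, and $y_i(t)=\rho_i$ only if $t$ is itself a dominant
term. Started from $y(t)$, the procedure above runs through the dominant
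terms above $t$, scaled by $1/t$. So $y(t)$ generates exactly the prefixes
of the corresponding suffix of $x$. Every suffix of $x$ arises from some $t$
that is not a dominant term, which proves the first claim.

Now identify $\prod_i(1,\rho_i]$ with $\T^d$ through the bijection
$y\mapsto(\log y_i/\log\rho_i)_i$. Then $U_z$ becomes an open subset of
$\T^d$, and
\begin{equation}\label{eq:flow}
y(e^\tau)=\theta+\tau\lambda,\qquad\text{where}\quad
\theta_i=\frac{\log c_i}{\log\rho_i},\quad
\lambda_i=-\frac{1}{\log\rho_i}.
\end{equation}
Under (C) we have $H=\T^d$. If $z$ is admissible,
Corollary~\ref{cor:kronecker} thus provides $R$ such that each interval
$[t,e^Rt]$ with $t>T$ contains some $t'$ with $y(t')\in U_z$. This interval
contains at most $\sum_i(1+R/\log\rho_i)$ dominant terms. Hence every
position of $x$ is followed, within a bounded distance, by an occurrence
of $z$.
\end{proof}

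\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translate $\varphi$ into an automaton $\A$ by Theorem~\ref{thm:buchi}, and
compute $T$ and $\B$ by Lemma~\ref{lem:blocks}. By Lemma~\ref{lem:factors},
the computable word $x$ is uniformly recurrent, and its factors form the
decidable set $L$ of admissible words. Apply Theorem~\ref{thm:graph} to
$\B$, $x$ and $L$. The search for a conclusive $k$ halts and returns
$\Inf(\B,x)$. This tells us whether $\B$ accepts $x$, and so whether
$\varphi$ holds.
\end{proof}

\subsection{Replacing condition (C) by condition (B)}

The main theorem has two companions in~\cite[Sec.~4.1]{BKNOVW}. Both follow
by refining the set $L$. Let $\theta,\lambda$ be as in~\eqref{eq:flow}, so
that $\Gamma$ is the lattice of integer relations among the $1/\log\rho_i$.

\begin{theorem}\label{thm:companions}
Consider Problem~\ref{prob} for sequences satisfying (A) and (B).
\begin{enumerate}
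\item[(a)] It is decidable if we are also given a basis of $\Gamma$ and
generators of the ideal of rational polynomial relations among
$\log c_1,\log\rho_1,\ldots,\log c_d,\log\rho_d$. As these data are finite,
each individual structure $\langle\N;<,P_1,\ldots,P_d\rangle$ has a
decidable MSO theory.
\item[(b)] It has a procedure whose answers are unconditionally correct, and
which always halts if the logarithms of multiplicatively independent
positive algebraic numbers are algebraically independent. This hypothesis is
a special case of Schanuel's conjecture.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose we have a basis of a subgroup $\Gamma'\subseteq\Gamma$. Let $L$
consist of the words $z$ for which some $y\in U_z$ satisfies
\begin{equation}\label{eq:coset}
\sum_{i=1}^d k_i\,\frac{\log y_i-\log c_i}{\log\rho_i}\in\Z
\qquad\text{for each basis vector }\mathbf{k}\text{ of }\Gamma'.
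\end{equation}
By~\eqref{eq:flow}, every $y(t)$ satisfies~\eqref{eq:coset}, so $L$ contains
all factors of $x$. If $\Gamma'=\Gamma$, then $z\in L$ says that $U_z$ meets
$\theta+H$. The proof of Lemma~\ref{lem:factors} then shows that $z$ is
contained in all long factors of $x$. By Theorem~\ref{thm:graph}, a
conclusive $k$ always gives the right answer, and one exists when
$\Gamma'=\Gamma$.

It remains to test membership in $L$. As $1<y_i<\rho_i$, the integers
in~\eqref{eq:coset} lie in a computable finite range. For each choice of
them, the conditions on $y$ form a linear system in the unknowns $\log y_i$,
whose coefficients are rational functions of the $\log c_i$ and
$\log\rho_i$. To run Fourier--Motzkin elimination we need only the signs of
polynomials in these logarithms. A non-zero value has its sign determined by
numerical approximation, so it suffices to recognise zero.

For (a), take $\Gamma'=\Gamma$ and recognise zero by testing ideal
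membership~\cite{CLO}.

For (b), use Theorem~\ref{thm:masser} to choose a maximal multiplicatively
independent family $\mu_1,\ldots,\mu_r$ among the $c_i$ and $\rho_i$, and to
write each $\log c_i$ and $\log\rho_i$ as a rational linear form in the
$\log\mu_j$. Say that an expression vanishes \emph{formally} if it vanishes
when the $\log\mu_j$ are treated as indeterminates. Let $\Gamma'$ consist of
the $\mathbf{k}\in\Z^d$ for which $\sum_ik_i/\log\rho_i$ vanishes formally.
A basis is found by clearing denominators and comparing coefficients.
Declare a polynomial to be zero if it vanishes formally, and otherwise
approximate its value until the sign appears. Then
$\Gamma'\subseteq\Gamma$, and every sign returned is correct. If the
$\log\mu_j$ are algebraically independent, then $\Gamma'=\Gamma$ and every
sign computation halts.
\end{proof}

As observed in~\cite{BKNOVW}, condition (B) can always be arranged for
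predicates $\{a_i\rho_i^n : n\in\N\}$ with positive integers $a_i,\rho_i$.
Discard the singletons, and split the other predicates into geometric
progressions so that multiplicatively dependent ratios become equal. Any two
progressions then share at most one element, or one is a tail of the other.
Singletons and tails are MSO-definable from the progressions that remain.

\section{Discussion}\label{sec:discussion}

In the proof of Theorem~\ref{thm:main}, the theorems of Baker and Masser are
used only in Lemma~\ref{lem:gaps}. Some effective Diophantine input of this
kind is unavoidable, since the theorem allows one to list all solutions of
$2^n-3^m=c$ for any given $c$. Beyond implying (B), condition (C) is used
only to show that the search halts. The algorithm can therefore be run on
$2^{\N},3^{\N},5^{\N}$, for which (C) is conjectural, and any answer it
gives is correct.

We make no claim about complexity, as our proof gives no explicit bound on
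the first conclusive $k$. Nor have we addressed the separate result
of~\cite[Sec.~5]{BKNOVW}, which relates a polynomial and an exponential
predicate to the digit expansions of algebraic numbers.

\end{document}
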